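# Killing potentials with geodesic gradients on compact Kähler manifolds: the non-integrable case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Maschler classified special Kähler–Ricci potentials on compact Kähler manifolds. Derdzinski and Piccione extended this to Killing potentials with geodesic gradients that satisfy an integrability condition. We remove that condition. Every such manifold immerses equivariantly in a projective bundle, and its metric and potential are given by an explicit formula in two Hermitian forms and one function of a real variable. We also list all the complex manifolds that occur in complex dimension at most 8, and in two further cases in all dimensions.

## 1. Introduction

A *triple* $(M,g,\tau)$ consists of a compact connected Kähler manifold of complex dimension $m$ and a nonconstant Killing potential $\tau$ whose gradient $v=\nabla\tau$ is geodesic. Thus $v$ is holomorphic, $u=Jv$ is Killing, and $d|v|^2\wedge d\tau=0$. We write $\omega=g(J\cdot,\cdot)$ and $d^cf=-\frac12df\circ J$, so that $dd^c=i\partial\bar\partial$.

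After rescaling $g$ and changing $\tau$ affinely, every triple is *normalized*: $\tau(M)=[0,1]$ and the flow of $u$ has least period $2\pi$ (Lemma 1). Then $v,u$ generate a $\mathbb C^*$-action with fixed components $X=\tau^{-1}(0)$ and $Y=\tau^{-1}(1)$. Let $a+1$ and $b+1$ be their complex codimensions. Let $\pi_-:M\setminus Y\to X$ and $\pi_+:M\setminus X\to Y$ be the limit maps of the action.

### Previous results

* Derdzinski and Maschler [DM] classified the triples in which $\tau$ is a special Kähler–Ricci potential. This means that $\nabla d\tau$ and the Ricci tensor each have a single eigenvalue on $\{v,u\}^\perp$. The manifold is then $\mathbb P^m$ or a $\mathbb P^1$-bundle.
* Derdzinski [D] classified all triples with $m=2$.
* Derdzinski and Piccione [DP] generalized both results. They classified the triples satisfying

  **(I)** $\ \ker d\pi_-+\ker d\pi_+$ is integrable on $M\setminus(X\cup Y)$.

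  These manifolds are bundles of projective spaces. Condition (I) can fail, for instance on Grassmannians. Without (I), they proved that the fibres of $\pi_\pm$ project to totally geodesic projective spaces, and they established a dichotomy for these spaces.

To my knowledge [DP] is the strongest previous result, and no classification without (I) was known.

### New results

A *split projective bundle* $P\to B$ is a holomorphic bundle glued from pieces $U\times\mathbb P(V_-\oplus V_+)$, with $V_\pm\ne0$, by transition maps locally induced by block-diagonal holomorphic matrices. It carries the action $t\cdot[w_-,w_+]=[w_-,tw_+]$.

A *Hermitian structure* on $P$ gives each piece Hermitian forms $H_\pm$ on $V_\pm$, depending smoothly on the point of $U$. We require that the block-diagonal matrices can locally be chosen to preserve these forms. The forms may be indefinite or degenerate. Put $H=H_-+H_+$. Then
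$$\sigma=H_+/H,\qquad \omega_0=dd^c\log H$$
are globally defined on $\{H>0\}\subset P$.

**Theorem A.**

(i) *Let $M$ be a compact connected complex manifold with a nontrivial holomorphic $\mathbb C^*$-action. Let $f:M\to P$ be an equivariant holomorphic immersion into a split projective bundle with a Hermitian structure, such that $H>0$ on $f(M)$ and $f^*\omega_0>0$. Let $\chi$ be an increasing diffeomorphism of $[0,1]$, and let $\Psi'(t)=(\chi(t)-t)/(t(1-t))$. Then*
$$\omega=f^*\omega_0+dd^c\Psi(\sigma\circ f),\qquad \tau=\chi(\sigma\circ f)$$
*define a normalized triple inducing the given action.*

(ii) *Every normalized triple arises in this way. One can take $B$ compact Kähler and $M\to B$ a surjective submersion whose fibres are Fano manifolds of Picard number one.*

**Corollary.** *A nontrivial holomorphic $\mathbb C^*$-action on a compact connected complex manifold comes from a normalized triple if and only if the manifold immerses equivariantly in a split projective bundle over a compact Kähler manifold.*

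The fibration $M\to B$ constructed in the proof is canonical. Write the dimension of its fibres as $a+b+c+1$. Condition (I) is exactly the case $c=0$.

To describe the fibres, let $Z\subset\mathbb P(V_-)\times\mathbb P(V_+)$ be a smooth variety whose two projections are bundles of linear subspaces over smooth varieties. Its *drum* $D(Z)\subset\mathbb P(V_-\oplus V_+)$ is the union of the lines joining $x$ to $y$, for $(x,y)\in Z$; compare [ORSW]. The drum is $\mathbb C^*$-invariant. It is smooth, because removing either end leaves the total space of a vector bundle.

We denote rational homogeneous varieties by marked Dynkin diagrams. Their drums are the horospherical varieties studied by Pasquier [P]. We also need
$$Z^\dagger=\{([w],[w'])\in \mathbf Q^5\times \mathbf Q^5: ww'=0\},$$
where $\mathbf Q^5$ is the quadric of null imaginary complex octonions.

**Theorem B.** *Suppose that the fibres of $M\to B$ have dimension at most $8$, or that $c\le3$. This holds in particular if $m\le8$, or if $\dim X+\dim Y\le m+2$. Order $a\le b$ by replacing $\tau$ with $1-\tau$ if necessary. Then $M\to B$ is an equivariantly locally trivial bundle whose fibre is one of the following drums.*

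| $(a,b,c)$ | $Z$ | $D(Z)$ |
|---|---|---|
| $(a,b,0)$ | $\mathbb P^a\times\mathbb P^b$ | $\mathbb P^{a+b+1}$ |
| $(a,a,1)$, $a\ge1$ | $A_{a+1}(1,a+1)$ | the quadric $\mathbf Q^{2a+2}$ |
| $(1,1,2)$ | $B_2(1,2)$ | a 5-fold |
| $(1,2,2)$ | $A_3(1,2)$ | $\mathrm{Gr}(2,5)$ |
| $(1,1,4)$ | $G_2(1,2)$ | a 7-fold |
| $(1,3,3)$ | $A_4(1,2)$ | $\mathrm{Gr}(2,6)$ |
| $(2,2,3)$ | $Z^\dagger$ | an 8-fold |
| $(2,3,3)$ | $B_3(1,3)$ | a 9-fold |
| $(3,3,3)$ | $D_4(3,4)$ | $SO(10)/U(5)$ |

*Conversely, every such bundle over a compact connected Kähler manifold carries a triple.*

**Theorem C.** *In any dimension, suppose that $\nabla d\tau$ has at most three distinct eigenvalues on $\{v,u\}^\perp$ wherever $v\neq0$. Then $M\to B$ is an equivariantly locally trivial bundle. Its fibre is a projective space, a Grassmannian, an even-dimensional quadric of dimension at least $4$, or a spinor variety $SO(2n)/U(n)$. All of these occur.*

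Theorem A has no additional hypotheses. I do not list the fibres in all dimensions. By the drum construction, such a list would classify all varieties $Z$ as above with Picard number two. To my knowledge that algebraic problem is open; see [ORS].

The main new step is Proposition 4, which shows that local Kähler potentials on the fibres are logarithms of Hermitian forms.

## 2. The double fibration

The facts in this section are essentially known from [DM, DP]. We include short proofs in the form we need.

**Lemma 1.** *Every triple can be normalized. For a normalized triple the following hold.*

1. *The critical set of $\tau$ is $X\cup Y$, and $X,Y$ are connected complex submanifolds.*
2. *$|v|^2=Q(\tau)$, where $Q$ is smooth on $[0,1]$, positive inside and zero at the ends, with $Q'(0)=2=-Q'(1)$.*
3. *$\pi_-$ and $\pi_+$ are holomorphic vector bundles, on which $t\in\mathbb C^*$ acts by $t$ and $t^{-1}$ respectively.*

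*Proof.* A Killing potential is a Morse–Bott function with $J$-invariant Hessian. Its indices and coindices are even, so all its levels are connected [A, Lemma 2.1]. The function $|v|^2$ is locally constant on the noncritical part of a level. It therefore takes countably many values on that level, and so is constant there. Thus $|v|^2=Q(\tau)$.

An interior level disconnects $M$, whereas the critical set has real codimension at least two. Hence $Q>0$ at interior values, which proves (1).

Let $e$ be a unit eigenvector of $\nabla v$ at a minimum point, with eigenvalue $k\neq0$. Along $\exp(te)$,
$$\tau-\tau_{\min}=kt^2/2+O(t^3),\qquad Q=k^2t^2+O(t^3).$$
So $2k=\lim Q/(\tau-\tau_{\min})$. Thus there is a single nonzero eigenvalue $k_-$ on the minimum set, and similarly a single one, $-k_+$, on the maximum set. An isometry is determined by its 1-jet, so the least period of $u$ is $2\pi/k_-=2\pi/k_+$. We may therefore normalize, and then $k_\pm=1$.

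The element $-1\in\mathbb C^*$ reverses the geodesics normal to $X$ and $Y$. Along them $\tau$ and $Q$ are even in $t$, hence smooth in $t^2$. This gives (2).

Near a point of $X$, linearize the circle action holomorphically. In the resulting chart $v$ is the Euler field of the normal coordinates. Every point of $M\setminus Y$ flows into such a chart as $t\to0$, so the charts extend equivariantly to trivializations $U\times\mathbb C^{a+1}$ of $\pi_-$. The transition maps commute with scalars and are therefore linear. The same argument applies to $\pi_+$. ∎

Put $M'=M\setminus(X\cup Y)$, and let $\rho=\rho(\tau)>0$ solve $d\log\rho/d\tau=2/Q$. By (2), $\rho/\tau$ is smooth and positive at $\tau=0$, and $(1-\tau)\rho$ is smooth and positive at $\tau=1$. Also $\rho(t\cdot z)=|t|^2\rho(z)$. A smooth function on a vector space with this homogeneity is a Hermitian form. Hence **$\rho$ and $1/\rho$ are Hermitian metrics on the vector bundles $\pi_-$ and $\pi_+$.**

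Let $\omega_X,\omega_Y$ be the restrictions of $\omega$. The form $\omega-d(\tau\,d^c\log\rho)$ is smooth, closed and of type $(1,1)$ on $M\setminus Y$. It is annihilated by $u$, since $\iota_u\omega=-d\tau$ and $(d^c\log\rho)(u)=1$. It is then also annihilated by $v$, so it is $\mathbb C^*$-invariant. Letting $t\to0$ shows that it equals $\pi_-^*\omega_X$. Likewise $\omega-d((\tau-1)d^c\log\rho)=\pi_+^*\omega_Y$. Therefore, on $M'$,
$$dd^c\log\rho=\pi_+^*\omega_Y-\pi_-^*\omega_X,\tag{2.1}$$
$$\omega=(1-\tau)\pi_-^*\omega_X+\tau\,\pi_+^*\omega_Y+d\tau\wedge d^c\log\rho.\tag{2.2}$$

**Lemma 2.** *For every increasing diffeomorphism $\chi$ of $[0,1]$, the form $\omega+d((\chi(\tau)-\tau)d^c\log\rho)$ and the function $\chi(\tau)$ define a normalized triple with the same $v$ and $\rho$. Applying $\chi^{-1}$ recovers the original triple.*

*Proof.* The added term is $dd^c$ of a smooth function of $\tau$, because $(\chi(\tau)-\tau)/Q$ is smooth on $[0,1]$. On $M'$, the change multiplies the three semipositive terms of (2.2) by positive functions. Along $X$ and $Y$ it leaves the tangential part of $\omega$ unchanged, and multiplies the normal part by $\chi'(0)$ and $\chi'(1)$ respectively. So the new form is Kähler. Its contraction with $u$ is $-d\chi(\tau)$, and the new value of $|v|^2$ is $\chi'(\tau)Q(\tau)$. The last assertion is immediate. ∎

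Let $Z=M'/\mathbb C^*$. It has two projective bundle structures
$$p:Z\to X,\qquad q:Z\to Y,$$
with fibres $\mathbb P^a$ and $\mathbb P^b$. Denote their relative tangent bundles by $T_p,T_q$. Lines in their fibres are called *$p$-lines* and *$q$-lines*.

By (2.2), $\Omega=p^*\omega_X+q^*\omega_Y$ is Kähler. In particular $T_p\cap T_q=0$. So on a $q$-fibre, $T_p$ is a subbundle of the trivial bundle $q^*TY$. Hence **all summands of $T_p$ on a $q$-line have degree at most $0$**, and symmetrically for $T_q$.

Put $\xi=[p^*\omega_X]/2\pi$ and $\eta=[q^*\omega_Y]/2\pi$. By (2.1), the degrees of $(\xi,\eta)$ are $(0,1)$ on $p$-lines and $(1,0)$ on $q$-lines. The space $M'$ is the complement of the zero section in a line bundle $N\to Z$, with metric $\rho$ and $c_1(N)=\xi-\eta$. We recover $M$ by gluing the total spaces
$$M\setminus Y=(p_*N^*)^*,\qquad M\setminus X=(q_*N)^*\tag{2.3}$$
along $M'$.

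## 3. The base

Call two points of $Z$ equivalent if a chain of $p$-fibres and $q$-fibres joins them. For projective $Z$, the smooth quotient by this relation was constructed by Kanemitsu [K, Corollary 2.5]. We need the Kähler case. The dimension argument below follows his.

**Proposition 3.** *The equivalence classes are the fibres $Z_\beta$ of a holomorphic submersion $Z\to B$ onto a compact Kähler manifold. Each $Z_\beta$ is projective and simply connected. Its tangent bundle is spanned at every point by local sections of $T_p,T_q$ and their iterated brackets. A class in $H^2(Z_\beta,\mathbb R)$ is determined by its degrees on $p$-lines and $q$-lines.*

*Proof.* Let $W_k\subset Z^{k+1}$ consist of the sequences $(z_0,\dots,z_k)$ with $p(z_0)=p(z_1)$, $q(z_1)=q(z_2)$, and so on alternately. Projection to $z_0$ makes $W_k$ an iterated projective bundle over $Z$. Its fibres $W_k(z)$ are smooth rational projective varieties. Let $e$ be the projection to $z_k$.

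The sets $e(W_k(z))$ form an increasing sequence of irreducible compact analytic sets. If two consecutive ones with $k\geq1$ coincide, they are saturated under both $p$ and $q$. So for a fixed $k>\dim Z+1$, the set $e(W_k(z))$ is the class $O(z)$ of $z$. Since $p,q$ are submersions, the singular locus of $O(z)$ is also saturated under both. It is therefore empty.

Choose a Kähler form $\Theta$ on $W_k$, and let $d=\dim W_k(z)$. Then $\dim O(z)$ is the largest $j$ for which
$$\int_{W_k(z)}e^*\Omega^j\wedge\Theta^{d-j}>0.$$
These integrals do not depend on $z$, so neither does $\dim O(z)$.

The classes are the orbits of the local holomorphic vector fields in $T_p$ and $T_q$. By the analytic orbit theorem [N, Su], their tangent spaces are spanned by these fields and their iterated brackets. Since their dimension is constant, they are the leaves of a regular holomorphic foliation.

Each leaf is compact Kähler and is dominated by a rational variety. It is therefore projective and unirational, hence simply connected [Se]. By Reeb stability, the leaf space $B$ is a compact complex manifold and $Z\to B$ is a submersion. Integrating $\Omega^{\dim O(z)+1}$ over the fibres gives a Kähler form on $B$.

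Finally, $H_2(W_k(z),\mathbb R)$ is spanned by the curves $(z,\dots,z,z',\dots,z')$, where $z'$ runs through a $p$-line or a $q$-line. Pullback by $e:W_k(z)\to O(z)$ is injective on cohomology, since $e$ is a surjection of compact Kähler manifolds. This proves the last assertion. ∎

The map $Z\to B$ descends to submersions $X\to B$ and $Y\to B$. Composing with $\pi_\pm$ gives a submersion $M\to B$. Write $\dim Z_\beta=a+b+c$. Then $c=0$ exactly when $T_p\oplus T_q$ is integrable, which is condition (I).

The fibres $X_\beta,Y_\beta$ are simply connected, of dimensions $b+c$ and $a+c$. In particular $\dim X+\dim Y=m-1+\dim B+c$.

If $b=0$, then $X_\beta$ is a point. Otherwise let $-s\le0$ be the degree of $T_p$ on a $q$-line. If $a>0$, let $-r\le0$ be the degree of $T_q$ on a $p$-line. The fibres of $p$ and $q$ have trivial normal bundles, so Proposition 3 gives
$$c_1(Z_\beta)=(b+1)\xi+(a+1)\eta,\quad c_1(X_\beta)=(b+1+s)\xi,\quad c_1(Y_\beta)=(a+1+r)\eta.\tag{3.1}$$
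Here the last two formulas apply when $b>0$ and $a>0$ respectively. Thus each of $X_\beta,Y_\beta$ is a point or a Fano manifold with $b_2=1$.

The moment map $\tau|_{M_\beta}$ is a perfect Morse–Bott function, with index $2b+2$ along $Y_\beta$. Hence $b_2(M_\beta)=1$. Being Kähler and covered by rational orbit closures, $M_\beta$ is Fano.

## 4. The potentials are logarithms of Hermitian forms

We use the following *polarization principle*. If $U$ is connected, the map $\mathcal O(U)\otimes\overline{\mathcal O(U)}\to C^\infty(U)$ is injective.

We also use two standard theorems about a coherent module $\mathcal M$ over the sheaf $\mathcal D$ of holomorphic differential operators; see [G, Ka].

* **(D1)** The ideal of functions vanishing on the characteristic variety of $\mathcal M$ is closed under the Poisson bracket.
* **(D2)** If the characteristic variety lies in the zero section, then locally $\mathcal M\cong\mathcal O^n$ as a $\mathcal D$-module, with $n$ finite.

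**Proposition 4.** *For each $\beta$ there are a holomorphic map $X_\beta\to\mathbb P^{n-1}$ and a Hermitian form $H$ on $\mathbb C^n$, positive along the image, such that $\omega_X|_{X_\beta}$ is the pullback of $dd^c\log H$. The same holds for $Y_\beta$.*

*Proof.* We work near a point of $Z_\beta$. Choose local potentials $\varphi_X,\varphi_Y$ for $\omega_X,\omega_Y$. A holomorphic trivialization of $\pi_+$ gives coordinates $(y,\zeta_1,\dots,\zeta_b)$ on $Z_\beta$ and a local section $(y;1,\zeta)$ of $M'\to Z$. Along this section $1/\rho=K_y(1,\zeta)$, where $K_y$ is a Hermitian form. By (2.1),
$$h:=e^{\varphi_X\circ p}=|\kappa|^2e^{\varphi_Y(y)}K_y(1,\zeta)$$
for some nowhere zero holomorphic function $\kappa$.

Let $\theta_1,\dots,\theta_a$ be a holomorphic frame of $T_p$. The smooth function $h$ is annihilated by the holomorphic differential operators
$$\theta_i,\qquad \partial_{\zeta_j}\partial_{\zeta_k}\circ\kappa^{-1}.$$
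Indeed, $h$ is constant along $p$-fibres, $\bar\kappa$ is antiholomorphic, and $K_y(1,\zeta)$ has degree at most one in the unbarred variables $\zeta$.

Let $\mathcal M$ be the quotient of $\mathcal D$ by the left ideal these operators generate. The symbols of all the $\theta_i$ and $\partial_{\zeta_j}$ vanish on its characteristic variety. By (D1), so do the symbols of their iterated Lie brackets. These span $TZ_\beta$ by Proposition 3, so (D2) applies.

Write the class of $1$ in $\mathcal M$ as $\sum f_je_j$, with the $f_j$ holomorphic and the $e_j$ a flat basis. The $\mathcal D$-linear map $\mathcal M\to C^\infty$, $1\mapsto h$, sends each $e_j$ to a function killed by all holomorphic vector fields. This is an antiholomorphic function $\bar g_j$. So $h=\sum f_j\bar g_j$ is a finite sum.

Restrict this identity to a local section of $p$. Since $h$ is real, its coefficient matrix in a basis of the span of the $f_j,g_j$ is Hermitian. Diagonalizing it gives, near every point of $X_\beta$,
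$$e^{\varphi_X}=\sum_{j=1}^n\varepsilon_j|F_j|^2,\qquad\varepsilon_j=\pm1,$$
with the $F_j$ holomorphic and linearly independent.

We glue as in Calabi's rigidity argument [C]. Changing the potential multiplies $e^{\varphi_X}$ by the squared modulus of a holomorphic unit. By polarization, $n$ and the signature are therefore independent of all choices. Moreover, two local maps $[F_1:\dots:F_n]$ differ on a connected overlap by a unique constant element of the projective unitary group of $H=\sum\varepsilon_j|w_j|^2$. The germs of these maps thus form a covering space of $X_\beta$. It has a global section, since $X_\beta$ is simply connected.

The statement for $Y_\beta$ follows on replacing $\tau$ by $1-\tau$. ∎

## 5. Proof of Theorem A

**Part (i).** On $V_-\oplus V_+$ we have $u(H)=0$ and $v(H)=v(H_+)=2H_+$. Hence
$$\iota_u\omega_0=-d\sigma,\qquad v(\sigma)=2\sigma(1-\sigma).$$
Write $\sigma$ also for $\sigma\circ f$. For the metric $f^*\omega_0$, we get $v=\nabla\sigma$ and $|v|^2=2\sigma(1-\sigma)$. So $\sigma$ has range $[0,1]$ and defines a normalized triple, with $\rho=\sigma/(1-\sigma)$. Now apply Lemma 2.

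**Part (ii).** The map $\tau\mapsto\rho/(1+\rho)$ is a diffeomorphism of $[0,1]$. By Lemma 2 we may assume that $\tau=\rho/(1+\rho)$. Then
$$\omega=\pi_-^*\omega_X+dd^c\log(1+\rho)\quad\text{on }M\setminus Y.\tag{5.1}$$

*Line bundles.* Let $U\subset B$ be a small ball, and use the subscript $U$ for preimages. The manifold $X_U$ retracts onto a fibre, so Proposition 4 shows that $[\omega_X]/2\pi$ is integral on $X_U$. Hence there is a holomorphic line bundle $\Lambda_-$ on $X_U$ with a Hermitian metric $h_-$ satisfying $dd^c\log h_-=\omega_X$ in holomorphic frames.

Give $p^*\Lambda_-\otimes N$ the metric $h_+=h_-\rho$. By (2.1), $dd^c\log h_+=q^*\omega_Y$. This bundle is flat along the simply connected $q$-fibres, so it descends with its metric to a line bundle $\Lambda_+$ on $Y_U$.

*Hermitian forms.* By (3.1), Kodaira vanishing and Grauert's theorem, the spaces
$$V_{-,\beta}=H^0(X_\beta,\Lambda_-^*)^*,\qquad V_{+,\beta}=H^0(Y_\beta,\Lambda_+^*)^*$$
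form holomorphic vector bundles on $U$. Evaluation of sections gives holomorphic, fibrewise linear maps $\iota_\pm:\Lambda_\pm\to V_\pm$.

On a simply connected manifold, a Hermitian holomorphic line bundle is determined by its curvature. So $\Lambda_-|_{X_\beta}$ and $\Lambda_+|_{Y_\beta}$ are the pullbacks of $\mathcal O(-1)$ under the maps of Proposition 4, with the metrics induced by the forms found there. Consequently there are Hermitian forms $H_\pm$ on $V_{\pm,\beta}$ with
$$h_\pm=H_\pm\circ\iota_\pm.$$
By polarization, they are unique. They are thus determined by their values at finitely many vectors in the image of $\iota_\pm$. Extending these vectors to local sections over $U$ shows that $H_\pm$ depend smoothly on $\beta$.

*The immersion.* For $z\in M'_U$, choose $0\ne\lambda\in\Lambda_-$ over $\pi_-(z)$. Regard $z$ as a vector of $N$, and set
$$f(z)=[\iota_-(\lambda),\ \iota_+(\lambda\otimes z)]\in\mathbb P(V_-\oplus V_+).$$
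This map is holomorphic and equivariant.

Near $X$, take $\lambda$ to be a local frame. The second component tends to zero as $z$ approaches $X$, because $h_+(\lambda\otimes z)=h_-(\lambda)\rho(z)$. So $f$ extends holomorphically across $X$. Near $Y$, take $\lambda\otimes z$ to be a local frame of $\Lambda_+$ and argue in the same way.

Along $f$ we have $H>0$, and on $M'_U$ we have $H_+/H_-=\rho$. Hence $\sigma\circ f=\tau$, and $f^*\omega_0=\omega$ by (5.1). Since $\omega$ is nondegenerate, $f$ is an immersion.

*Gluing.* Locally over $B$, two choices of $(\Lambda_-,h_-)$ are related by a holomorphic isometry, unique up to a unimodular constant. This isometry identifies the corresponding $V_\pm,H_\pm$ and $f$. The constant acts by the same scalar on $V_-$ and $V_+$. So the local projective bundles glue to a split projective bundle with a Hermitian structure, and the maps $f$ glue too. The assertions about $B$ and the fibres were proved in §3. ∎

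**Proof of the Corollary.** Necessity is part (ii). For sufficiency, reduce the structure group of $P$ smoothly to its maximal compact subgroup. This gives positive definite forms $H_\pm$ up to a common factor, which we fix by requiring $\det H=1$ in each piece. Multiply both forms by $e^{k\varphi}$, where $\varphi$ is a local Kähler potential on $B$. The result is a Hermitian structure, and $\omega_0>0$ on $P$ for large $k$. Now apply part (i). ∎

## 6. Proofs of Theorems B and C

Until the last step we fix $\beta$ and write $Z,X,Y$ for $Z_\beta,X_\beta,Y_\beta$.

If $c=0$, a $q$-fibre maps to $X$ by a covering, so $X=\mathbb P^b$. Likewise $Y=\mathbb P^a$. The map $(p,q):Z\to X\times Y$ is also a covering, so $Z=X\times Y$. From now on assume $c\ge1$, which forces $a,b\geq1$.

### Results used

**(R1)** [ORS, Main Theorem] Let a smooth projective variety of Picard number two have two projective bundle structures. Suppose that each has constant splitting type on the lines in the fibres of the other. Then the variety is rational homogeneous.

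Apart from products, the homogeneous varieties of Picard number two with two projective bundle structures are the following [ORS].

| $Z$ | $\{a,b\}$ | $c$ |
|---|---|---|
| $A_n(k,k+1)$ | $k,\ n-k$ | $k(n-k)$ |
| $A_n(1,n)$ | $n-1,\ n-1$ | $1$ |
| $D_n(n-1,n)$ | $n-1,\ n-1$ | $(n-1)(n-2)/2$ |
| $B_n(n-1,n)$ | $1,\ n-1$ | $n(n+1)/2-1$ |
| $C_n(k,k+1)$ | $k,\ 2n-2k-1$ | $2k(n-k)+k(k-1)/2$ |
| $B_3(1,3)$ | $2,\ 3$ | $3$ |
| $F_4(2,3)$ | $2,\ 2$ | $18$ |
| $G_2(1,2)$ | $1,\ 1$ | $4$ |

The drums of the first three are $\mathrm{Gr}(k+1,n+2)$, $\mathbf Q^{2n}$ and $SO(2n+2)/U(n+1)$; see [P].

**(R2)** [K, §5 and Theorem 0.3] Let a Fano manifold of Picard number two and index $a+1$ have two $\mathbb P^a$-bundle structures over bases of dimension at most $a+3$. Then it is rational homogeneous, or it is the 7-fold of type $G_2^\dagger$. This 7-fold is $Z^\dagger$, since $Z^\dagger$ satisfies the hypotheses and its invariants $(2,2,3)$ are not in the table.

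**(R3)** [KO] If an $n$-fold has $-K=iL$ with $L$ ample, then $i\le n+1$. It is $\mathbb P^n$ if $i=n+1$, and a quadric if $i=n$. In both cases $L=\mathcal O(1)$.

**(R4)** [OSS, Chapter I, §3] A vector bundle of rank less than $n$ on $\mathbb P^n$ with constant splitting type on lines is a sum of line bundles.

Since $T_p$ has nonpositive summands on a $q$-line, the relative Euler sequence of $p$ splits there. The same is true with $p,q$ exchanged. So (R1) applies whenever $T_p$ has constant splitting type on $q$-lines and $T_q$ has constant splitting type on $p$-lines.

### A vanishing lemma

Theorem A gives immersions $X\to\mathbb P(V_-)$ and $Y\to\mathbb P(V_+)$, with hyperplane classes $\xi$ and $\eta$. They map the $q$-fibres and $p$-fibres, respectively, isomorphically onto linear subspaces. Thus $Z=\mathbb P(E)=\mathbb P(F)$, the bundles of lines in subbundles
$$E\subset V_+\otimes\mathcal O_X,\qquad F\subset V_-\otimes\mathcal O_Y.$$
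On the fibre $Z_y=q^{-1}(y)$ we have $T_p\cong p^*E/\Lambda_{+,y}$. Hence $c_1(E)=-s\xi$, and likewise $c_1(F)=-r\eta$.

**Lemma 5.** *We have $1\le r,s\le c$. The bundle $T_p$ has no nonzero section on any $q$-fibre, and $T_q$ has none on any $p$-fibre.*

*Proof.* The upper bounds follow from (3.1) and (R3). If $s=0$, then $E$ is a constant subspace of $V_+$. Then $Y$ immerses in $\mathbb P^a$, contradicting $c\geq1$. So $s\geq1$, and similarly $r\ge1$.

A nonzero section of $T_p$ on $Z_y$ is a constant vector in $V_+/\Lambda_{+,y}$. It gives a 2-plane $\Pi\supset\Lambda_{+,y}$ contained in $E_x$ for every $x\in p(Z_y)$. For each such $x$, the map $\mathbb P(\Pi)\subset\mathbb P(E_x)\to Y$ lifts the inclusion $\mathbb P(\Pi)\subset\mathbb P(V_+)$ and sends $[\Lambda_{+,y}]$ to $y$.

These lifts all coincide, because $Y\to\mathbb P(V_+)$ is locally injective. Let $\ell\subset Y$ be their common image. For $y'\in\ell$ we have $p(Z_{y'})\supset p(Z_y)$, so $F$ is constant along $\ell$. This contradicts $r\ge1$. The other assertion is symmetric. ∎

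### The list in Theorem B

If $a+b+c+1\le8$ and $c\ge4$, then $a=1$. So it suffices to treat the following three cases.

**Case 1: $a=1$.** Here $T_p$ is a line bundle. By Lemma 5, all $b$ summands of $T_q$ on a $p$-fibre have negative degree. If $b=1$ or $r\le b+1$, their degrees are determined by $r$. Then $Z$ is homogeneous by (R1).

Otherwise $b\ge2$ and $c\ge r\ge b+2$. The hypotheses then force $b=2$ and $c=r=4$, so $Y=\mathbb P^5$ by (R3). We exclude this. The cohomology ring is
$$H^*(Z,\mathbb R)=\mathbb R[\xi,\eta]/(G,\eta^6),\qquad G=\xi^3-4\xi^2\eta+\cdots,$$
where $G$ is the real cubic given by the Chern classes of $F$.

Taking orthogonal complements in the rank two bundle $E$ defines a smooth involution of $Z$. It fixes $\xi$ and sends $\eta$ to $\eta'=s\xi-\eta$. It preserves the ideal $(G,\eta^6)$, and hence the line spanned by $G$. It follows that $G$ divides $\eta'^6-\varepsilon\eta^6$ for a sign $\varepsilon$. Therefore
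$$G=\prod_{j=1}^3\Big(\xi-\frac{1+\zeta_j}{s}\,\eta\Big)$$
for three distinct roots $\zeta_j$ of $\zeta^6=\varepsilon$.

Comparing coefficients gives $4s=3+\sum\zeta_j$. So $s=1$ and $\sum\zeta_j=1$. Since $G$ is real, one root is $\pm1$ and the other two are nonreal conjugates. Thus $\varepsilon=1$, and the conjugate pair has sum $\pm1$. Then $\sum\zeta_j$ is even, a contradiction.

**Case 2: $2\le a=b$ and $c\le3$.** By (3.1), $c_1(Z)=(a+1)(\xi+\eta)$, and $\xi,\eta$ are integral. So (R2) applies.

**Case 3: $2\le a<b$ and $c\le3$.** Suppose first that $s=1$. Then $T_p$ has splitting type $(-1,0,\dots,0)$ on all $q$-lines. By (R4) it splits on each $q$-fibre. Since $a\geq2$, it has a nonzero section there, contradicting Lemma 5.

Suppose next that $s=c$, so that $X=\mathbb P^{b+c}$. Put $P_n=1+t+\dots+t^n$. Computing the Poincaré polynomial of $Z$ in two ways shows that $P_b$ divides $P_aP_{b+c}$. Evaluating at a primitive $(b+1)$-th root of unity gives $(b+1)\mid c$. This is impossible, since $b\ge3$.

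So $s=2$, $c=3$ and $X=\mathbf Q^{b+3}$. This quadric contains a linear $\mathbb P^b$, which forces $b=3$ and $a=2$. Each family of 3-planes in $\mathbf Q^6$ is parametrized by another six-dimensional quadric $\mathbf Q'$, whose tautological bundle has determinant $\mathcal O(-2)$. The bundle $F$ defines a map $j:Y\to\mathbf Q'$ with $2c_1(j^*\mathcal O(1))=r\eta$.

Hence $r$ is even, so $r=2$. By (R3), $Y=\mathbf Q^5$, and $j$ is given by linear forms. It is thus either an embedding or a double cover of a $\mathbb P^5$. Since $\mathbf Q'$ contains no $\mathbb P^5$, the map $j$ embeds $Y$ as a smooth hyperplane section. All such sections are equivalent under $\mathrm{Spin}_8(\mathbb C)$, so $Z$ is unique. It is therefore $B_3(1,3)$.

In every case $Z$ is homogeneous or equals $Z^\dagger$. The table following (R1) now gives the list in Theorem B.

### The list in Theorem C

Identify $\{v,u\}^\perp$ with the tangent space of $M'/\mathbb C^*$. Let $g_X,g_Y$ be the semipositive Hermitian forms corresponding to $p^*\omega_X,q^*\omega_Y$. By (2.2), on this space
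$$g=(1-\tau)g_X+\tau g_Y,\qquad \nabla d\tau=\tfrac12\mathcal L_vg=\tfrac Q2(g_Y-g_X).$$
So the eigenvalues of the Hessian correspond bijectively to the eigenvalues $\mu\in[0,\infty]$ of $g_Y$ relative to $g_X$. The values $\infty$ and $0$ have eigenspaces $T_p$ and $T_q$. By hypothesis there is only one further value. On our fibre this gives an orthogonal decomposition
$$TZ=T_p\oplus T_q\oplus C,\qquad g_Y=\mu g_X\ \text{ on }C,$$
where $C$ has rank $c$ and $\mu$ is a positive function.

Fix $x\in X$. For $0\neq w\in E_x$, define a Hermitian endomorphism $K(w,w)$ of $T_xX$ by
$$g_X(K(w,w)e,e)=H_+(w)\,g_Y(\tilde e,\tilde e),$$
where $\tilde e$ is the lift of $e$ to $T_q\oplus C$ at $[w]$.

The form $q^*\omega_Y$ is the curvature form of $\mathcal O_{\mathbb P(E)}(1)$ for the positive definite metric $H_+|_E$, and $T_q\oplus C$ is its horizontal space. By the standard formula for this curvature form, the right side equals, up to a fixed constant, $\langle\Theta_E(e,\bar e)w,w\rangle$, where $\Theta_E$ is the Chern curvature of $E$. Hence $K$ extends to a map $K(w,w')\in\operatorname{End}(T_xX)$ that is linear in $w$ and antilinear in $w'$.

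Now $K(w,w)$ is a positive multiple of the orthogonal projection onto $p_*C$. Put
$$R(w,w')=c^{-1}\operatorname{tr}K(w,w')\,\mathrm{Id}-K(w,w').$$
Then $R(w,w)$ has image $p_*T_q$ at $[w]$. This subspace depends holomorphically on $w$. Applying polarization to its local holomorphic equations shows that it contains the image of $R(w,w')$ for every $w'$.

The linear maps $w\mapsto R(w,w')e$ are therefore sections of $T_q\otimes\mathcal O(1)$ on $\mathbb P(E_x)$. Taking $w'=w$ shows that they generate it. So all summands of $T_q$ on a $p$-line have degree $0$ or $-1$, and the splitting type is determined by $r$. The same holds for $T_p$ on $q$-lines. By (R1), $Z$ is homogeneous.

Let $\alpha_i,\alpha_j$ be the marked simple roots. On the line associated with $\alpha_i$, the other relative tangent bundle is $\bigoplus\mathcal O(\langle\gamma,\alpha_i^\vee\rangle)$. Here $\gamma$ runs through the positive roots involving $\alpha_j$ but not $\alpha_i$. Each of the last five rows of the table has a summand of degree at most $-2$. In Bourbaki's notation, take $(\gamma,i)$ to be, respectively,
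$$(\alpha_{n-1},n),\quad(2\varepsilon_{k+1},k),\quad(\alpha_1+\alpha_2,3),\quad(\alpha_2,3),\quad(\alpha_2,1).$$
Only the first three rows remain.

Conversely, in those three rows $C$ is an irreducible isotropy module. Take $H_\pm$ positive definite and invariant under a maximal compact subgroup. By Schur's lemma, the resulting triple has exactly three eigenvalues on $\{v,u\}^\perp$. For projective spaces $C=0$, and there are at most two.

### Local triviality and the converse

We now let $\beta$ vary. The numbers $a,b,c$ do not depend on $\beta$, and in either list they determine $Z_\beta$. By the Fischer–Grauert theorem [FG], $Z_U\cong U\times Z_\beta$ over small balls $U$.

This trivialization respects $p$ and $q$, because they are the contractions defined by the locally constant classes $\xi,\eta$. Since $H^1(Z_U,\mathcal O)=0$, the line bundle $N$ is determined by its Chern class $\xi-\eta$. By (2.3), $M_U\cong U\times D(Z_\beta)$ equivariantly.

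Conversely, let $D$ be a drum from Theorem B. Its hyperplane bundle is the ample generator of its Picard group. The $\mathbb C^*$-weights on $H^0(D,\mathcal O(1))$ lie between the weights at the two fixed components, which differ by one. So $H^0(D,\mathcal O(1))^*$ is a sum $V_-\oplus V_+$ of two weight spaces.

Every automorphism of $D$ commuting with $\mathbb C^*$ acts projectively on this space and preserves the splitting. An equivariantly locally trivial $D$-bundle therefore embeds equivariantly in a split projective bundle over the same base. If the base is compact Kähler, the Corollary gives a triple. This completes the proofs of Theorems B and C. ∎
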